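# The Disorder Threshold and the Ground State Entropy of the Potts Antiferromagnet on the Honeycomb Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $q$-state Potts antiferromagnet on the honeycomb lattice is expected to be disordered for all $T\ge0$ exactly when $q>q_z=(3+\sqrt5)/2$. We prove this, in the sense of exponential decay of boundary correlations, when $q$ is a Beraha number $B_r$ with $r\ge5$ or a real number $q\ge4$. For $q=3$ we prove that the disordered phase continues past $T=0$, to all Boltzmann factors $a>-0.0418\ldots$, and that the correlation length is infinite at $a=-0.1847\ldots$. We also prove that the $q=3$ ground state entropy satisfies $S_0/k_B<0.5088$.

---

Many systems retain an entropy $S_0>0$ per site at zero temperature (we set $k_B=1$). Ice [1] and the triangular Ising antiferromagnet (AF) [2] are the classic cases. The Potts AF on a bipartite lattice does so without frustration. Residual entropy alone does not prevent order, as the $q=3$ model on the diced lattice shows [3], so the value of $q$ at which order disappears must be found lattice by lattice.

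For the honeycomb (hc) lattice, Shrock and Tsai [4] continued the Ising AF critical point to real $q$ and found that it reaches $T=0$ at $q_z=(3+\sqrt5)/2$. They inferred that there is no critical point for $q>q_z$. For $q=3$ they supported this by simulation, estimated $S_0=0.507(10)$, and noted that this is compatible with $W=e^{S_0}=5/3$. Salas [5] then measured a finite correlation length and $S_0=0.506844(12)$. He also cautioned that criticality at $q_z$ might have no meaning, because the usual representations at non-integral $q$ have negative or complex weights.

On the rigorous side, Salas and Sokal [6] proved disorder for integral $q\ge4$. For $q=3$ one has $\sqrt{11}/2\le W\le\sqrt3$ [7], with later improvements of the lower bound [8]. Here we remove the negative weights for a set of $q$ that includes $q_z$, and show that $q_z$ is the threshold within this set. We then follow the $q=3$ model beyond $T=0$ and lower the upper bound on $W$.

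Let $G=(V,E)$ be a finite graph, ${\cal H}=-J\sum_{ij\in E}\delta_{\sigma_i\sigma_j}$, and
$$a=e^{\beta J},\qquad \lambda=\sqrt q,\qquad t=\frac{1-a}{q-1+a}.$$
The AF at $T\ge0$ corresponds to $0\le t\le1/(q-1)$. We allow $t$ to depend on the bond and use the cluster form [9] of the partition function, normalized as
$$Z_G=q^{-|V|}\sum_{A\subseteq E}q^{k(A)}\prod_{e\in A}(-qt_e)\prod_{e\notin A}(1+t_e).\tag{1}$$
Here $k(A)$ counts the clusters of $(V,A)$. Setting $t_e=0$ deletes $e$, and $Z_G$ factorizes over components. For integral $q$, $Z_G$ is the average over spins of $\prod_e(1+t_e-qt_e\delta_{\sigma_i\sigma_j})$.

Let $Z_G(u\leftrightarrow v)$ be the part of (1) in which $A$ joins $u$ to $v$. The spin correlation is $C_G(u,v)=Z_G(u\leftrightarrow v)/Z_G$. For integral $q$ it equals $(q\langle\delta_{\sigma_u\sigma_v}\rangle-1)/(q-1)$.

An *hc graph* is a finite connected subgraph of the hc lattice, and $d(u,v)$ is the lattice distance. A *boundary pair* consists of two distinct sites that have degree at most 2 in $G$ and lie on a common face of $G$. With $B_r=4\cos^2(\pi/r)$, put
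$${\cal J}=\{B_5,B_6,B_7,\ldots\}\cup[4,\infty).$$
Note that $B_5=q_z$ and $B_6=3$. The criticality equation used in [4] is
$$\lambda=x^3-3x,\qquad x=(a-1)/\lambda.\tag{2}$$
It holds at $(q,a)=(q_z,0)$ and at $(3,a_{c2})$, where $a_{c2}=-0.1847\ldots$.

**Theorem 1.** *Let $q\in{\cal J}$. Then $Z_G\ge1$ for all hc graphs and all $T\ge0$.*

*(a) If $q>q_z$, there are $D,m>0$, depending only on $q$, such that*
$$|C_G(u,v)|\le De^{-m\,d(u,v)}\tag{3}$$
*for all hc graphs, all boundary pairs and all $T\ge0$.*

*(b) If $q=q_z$ and $T=0$, then for every odd $L\ge3$ some hc graph has a boundary pair with $d(u,v)\ge L-1$ and $C_G(u,v)\ge1/L$.*

**Theorem 2.** *Let $q=3$. Then $Z_G\ge1$ for all hc graphs and $-1/2\le a\le1$. Let $t_*=0.5320\ldots$ be the positive root of $t^3+3t^2=1$, and put $a_*=(1-2t_*)/(1+t_*)=-0.0418\ldots$.*

*(a) For each $a_1>a_*$, the bound (3) holds for all hc graphs and all pairs of sites, uniformly in $a\in[a_1,1]$.*

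*(b) The free energy per site is continuously differentiable on $(a_*,1)$.*

*(c) At $a=a_{c2}$ the conclusion of Theorem 1(b) holds.*

**Theorem 3.** *For $q=3$, $W\le162^{1/10}<5/3$.*

We begin with a representation that has no negative terms. Define $[0]=0$, $[1]=1$ and $[h+1]+[h-1]=\lambda[h]$. The allowed heights are $1\le h\le r-1$ if $q=B_r$, in which case $[r]=0$, and all $h\ge1$ if $q\ge4$. In both cases $[h]>0$ for allowed $h$. The passage from clusters to loops and heights is standard [10,11], and has been applied to the AF in [12]. What we use is that on a bipartite graph its signs cancel.

Let $G$ be a connected plane graph with face set $F$. The clusters of $A$ are separated from the dual clusters by $\ell(A)=2k(A)+|A|-|V|$ loops, so
$$Z_G=\lambda^{-|V|}\sum_A\lambda^{\ell(A)}\prod_{e\in A}(-\lambda t_e)\prod_{e\notin A}(1+t_e).\tag{4}$$
The loops cut the sphere into regions, which form a tree. Root it at the region containing a chosen face $f_0$, and give that region a height $h_0$. Assign allowed heights to the other regions so that they change by $\pm1$ across each loop, and weight each loop by $[h_{\rm child}]/[h_{\rm parent}]$. The sum over assignments is $\lambda^{\ell(A)}$.

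A region bounded by $j$ loops receives the factor $[h]^{2-j}$, with an extra $[h_0]^{-2}$ at the root. The exponent $2-j$ is its Euler characteristic, which is the number of vertices minus the number of edges of its cluster or dual cluster. Summing over $A$ at fixed heights therefore gives
$$Z_G=\lambda^{-|V|}[h_0]^{-2}\sum_{h:\,h(f_0)=h_0}\ \prod_{z\in V\cup F}[h(z)]\prod_{e\in E}w_e .\tag{5}$$
Here the heights of an incident site and face differ by 1. For a bond $e=ij$ between faces $f,f'$,
$$w_e=(1+t_e)\frac{\delta_{h(f),h(f')}}{[h(f)]}-\lambda t_e\frac{\delta_{h(i),h(j)}}{[h(i)]}.\tag{6}$$

Call $e$ a *wall* if $h(f)\ne h(f')$. Then $h(i)=h(j)$ and $w_e\le0$. Every other bond has $w_e\ge0$ in each of two ranges:

- **(I)** $q\in{\cal J}$ and $0\le t_e\le1/(q-1)$, because $[h(f)]\le\lambda[h(i)]$.
- **(II)** $q=3$, $h_0$ odd and $0\le t_e\le1$, because then $[h(i)]=\lambda$ and $[h(f)]\le2$.

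Range (II) corresponds to $-1/2\le a\le1$.

The faces around a site take at most two heights, so each site meets an even number of walls. The walls thus decompose into cycles. If $G$ is bipartite, their total number is even, and *every term of (5) is nonnegative*. For $h_0=1$, the configuration with all faces at height 1 and all sites at height 2 contributes 1. Hence $Z_G\ge1$ in both ranges.

Now let $u\ne v$ lie on a common face. Draw a new bond $e_0=uv$ across it, splitting it into faces $f_0,f_1$, and call the new graph $G^+$. By (1),
$$Z_{G^+}=Z_G-(q-1)t_{e_0}Z_G(u\leftrightarrow v).\tag{7}$$
Apply (5) to $G^+$ with $h_0=1$. Then $w_{e_0}=1$ if $h(f_1)=1$, and $w_{e_0}=-t_{e_0}$ if $h(f_1)=3$. Comparing coefficients of $t_{e_0}$,
$$(q-1)Z_G(u\leftrightarrow v)=\lambda^{-|V|}\sum_{h(f_0)=1,\ h(f_1)=3}\ \prod_z[h(z)]\prod_{e\in E}w_e .\tag{8}$$
In (8) the walls of $G$ have odd degree exactly at $u$ and $v$. For bipartite $G$, in either range, it follows that
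$$C_G(u,v)\ \begin{cases}\ge0&\text{if $u,v$ are on the same sublattice,}\\ \le0&\text{otherwise.}\end{cases}\tag{9}$$
For integral $q$ and $T\ge0$, such a Griffiths inequality was proved in [13]. Applying (7) and (9) to the ends of a bond shows that *$Z_G$ is nondecreasing in each $t_e$*.

We next prove Theorem 1(a) for $q\ge B_7$. If $u,v$ is a boundary pair of an hc graph, $G^+$ has maximum degree at most 3. In each term of (8), the wall $e_0$ therefore lies on a unique simple cycle of walls $\Gamma=\gamma\cup e_0$, where $\gamma$ is a self-avoiding walk in $G$ from $u$ to $v$. The sites of $\Gamma$ have height 2. The faces touching $\Gamma$ have height $h_0=1$ on side 0, which contains $f_0$, and height $h_1=3$ on side 1.

Fix $\gamma$. Let $G_i$ be the subgraph induced by the sites strictly on side $i$. A *spoke* is a bond outside $\Gamma$ with an end on $\Gamma$. Each site of $\Gamma$ contributes $[2]/\lambda=1$ and each bond of $\gamma$ contributes $-t$. The corresponding terms of (8) thus sum to $(-t)^{|\gamma|}X_0X_1$, where $X_i\ge0$ is the sum of the weights of the sites, faces and bonds on side $i$, spokes included.

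Let $X_i^0$ be the same sum with $t=0$ on the spokes. We claim that
$$X_i^0=[h_i]\,Z_{G_i}.\tag{10}$$
To see this, apply (5) to $G^+$, with $t_e=0$ off $G_i$ and with root $f_i$ at height $h_i$. All faces that touch $\Gamma$ or lie on the other side are forced to have height $h_i$. In the closed disc on the other side, each face contributes $[h_i]$, and so does each site after its height is summed. Each bond there contributes $1/[h_i]$. The disc has Euler characteristic 1, so $Z_{G_i}=[h_i]^{-2}[h_i]X_i^0$, as claimed.

A spoke on side 0 has weight 1 for every $t$. A spoke on side 1 has weight between $0$ and $(1+t)/[3]$, and weight $1/[3]$ at $t=0$. Hence $X_0=X_0^0$ and $X_1\le(1+t)^{s(\gamma)}X_1^0$, where $s(\gamma)$ counts the spokes on side 1. Monotonicity gives $Z_{G_0}Z_{G_1}\le Z_G$, and $[3]=q-1$. Therefore
$$|C_G(u,v)|\le\sum_{\gamma:u\to v}t^{|\gamma|}(1+t)^{s(\gamma)}.\tag{11}$$

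To bound $s(\gamma)$, draw $e_0$ as a polygonal arc. Traverse $\Gamma$ along $\gamma$ and then back along $e_0$. Interchanging $u$ and $v$ if necessary, we may assume that the turning along $e_0$ is nonnegative. Choose $f_1$ to be the face on its right. The total turning of $\Gamma$ is $\pm2\pi$, and the turns at $u$ and $v$ are each at most $\pi$ in size. Thus the numbers of left and right turns of $\gamma$ satisfy $(n_L-n_R)\pi/3\le4\pi$ and $n_L+n_R=|\gamma|-1$. A spoke on the right can start only at a left turn or at $u$ or $v$, so $s(\gamma)\le|\gamma|/2+8$.

If $c_n$ is the number of $n$-step self-avoiding walks from a site, we obtain
$$|C_G(u,v)|\le2^8\sum_{n\ge d(u,v)}c_n\Big(\frac{q}{(q-1)^3}\Big)^{n/2}.\tag{12}$$
Duminil-Copin and Smirnov [14] proved that $c_n^{2/n}\to2+\sqrt2$. The function $q/(q-1)^3$ is decreasing, $B_7>3.24$, and
$$\frac{3.24}{2.24^3}<0.289<\frac1{2+\sqrt2}.$$
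This proves (3) for all $q\in{\cal J}$ with $q\ge B_7$. The remaining value $q=3$ will follow from Theorem 2(a).

We now show that exponential decay fails at $(q_z,0)$ and at $(3,a_{c2})$. We use the parafermionic observable [15], with which Duminil-Copin [16] proved that the critical ferromagnet with $1\le q\le4$ has infinite correlation length. Here it is applied on the AF branch of (2), where (9) supplies the required sign.

Take an equilateral triangular array of sites with $L$ sites on each side and a horizontal base. Join the center of each upward elementary triangle to its three corners. The result is an hc graph $G$. Attach a stub in place of each missing lattice bond. There are $L$ stubs on each side, perpendicular to it, and all start on the same sublattice. Let $u$ be the middle site of the base.

By (4), $A$ has weight proportional to $\lambda^{\ell(A)}x^{|A|}$. At both points under study $x^2<2$, so we can write $x=\zeta+\zeta^{-1}$ with $|\zeta|=1$. Equation (2) then reads $\lambda=\zeta^3+\zeta^{-3}$.

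Draw the loops through the midpoints of bonds and stubs, oriented with the cluster on the left. A loop turns by $2\pi/3$ at a stub or a bond outside $A$, and by $-\pi/3$ at a bond of $A$. Cut the loop through the stub of $u$ at that stub. Along the resulting path, start with the phase 1 and multiply it by $\zeta^4$ at each turn of the first kind and by $\zeta^{-2}$ at each turn of the second. The path turns through $4\pi/3$ in total, so the increments of the phase add up to $\zeta^8-1$.

The increments at any given bond $e$ cancel in the weighted sum over $A$. Indeed, pair the configurations that differ only at $e$. If the path reaches $e$, it does so once in one member of the pair, which has an additional loop through $e$. In the other member it follows that loop and visits $e$ twice. The additional loop is counterclockwise if the single visit has $e\notin A$, and clockwise otherwise. Up to a common factor, the two cases contribute
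$$\lambda(\zeta^4-1)+x(1+\zeta^6)(\zeta^{-2}-1),\qquad \lambda x(\zeta^{-2}-1)+(1+\zeta^{-6})(\zeta^4-1).$$
Both vanish on substituting for $x$ and $\lambda$.

Only the other stubs remain. The path visits a stub at $v$ exactly when $A$ joins $u$ to $v$. By planarity it leaves that stub with phase $\zeta^{4j}$, where $j=0,1,2,3$ on the right half of the base, the right side, the left side and the left half of the base, respectively. Hence
$$(1-\zeta^{-4})\sum_{\rm stubs}\zeta^{4j}C_G(u,v)=\zeta^8-1 .$$
Divide by $\zeta^6(1-\zeta^{-4})$, which is nonzero, and take real parts. Since $2\,{\rm Re}\,\zeta^2=x^2-2$ and $2\,{\rm Re}\,\zeta^6=q-2$, we get the sum rule
$$\sum_{\text{two upper sides}}C_G(u,v)=2+\frac{q-2}{2-x^2}\sum_{\text{base},\ v\ne u}C_G(u,v).\tag{13}$$
The point $(q_z,0)$ lies in range (I), and $(3,a_{c2})$ lies in range (II). By (9), the right side is at least 2. One of the $2L$ terms on the left is therefore at least $1/L$, and all of them have $d(u,v)\ge L-1$. This proves Theorems 1(b) and 2(c).

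For $q=3$ the series (12) diverges, and a different argument is needed. Zero temperature is $t=1/2$, which lies in the interior of range (II). We can therefore regard the model as a bond-diluted version of the one at $t=1$.

Let $z(H)$ and $c_H(u,v)$ denote the partition function and correlation of a plane bipartite graph $H$ with all $t_e=1$. Since (1) is affine in each $t_e$,
$$C_G(u,v)=\sum_{H\subseteq E}\nu(H)\,c_H(u,v),\qquad \nu(H)=\frac{t^{|H|}(1-t)^{|E\setminus H|}z(H)}{Z_G},\tag{14}$$
and $\nu$ is a probability measure.

If $u,v$ share a face, then $|C_G(u,v)|\le1$ throughout range (II). To see this, root (5) at that face with $h_0=3$ and insert the factor $(h(u)-3)(h(v)-3)$. The clusters of $u$ and $v$ are children of the root. If they coincide, the factor is 1. Otherwise it sums to zero, since $[2]=[4]$. Thus $C_G(u,v)$ is the mean of a $\pm1$ variable in a positive measure. With (7) and (9), this shows that whenever $H\cup e$ is plane and bipartite,
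$$z(H)\le z(H\cup e)\le3z(H).\tag{15}$$
The first inequality is an equality if $H$ does not join the ends of $e$.

Given all other bonds, the $\nu$-probability that $e$ is present is therefore $t$ if its ends are not otherwise joined, and at most $p=3t/(1+2t)$ if they are. The values $t$ and $p$ are exactly the corresponding probabilities in the ferromagnetic random-cluster measure $\phi$ with bond parameter $p$ and cluster weight 3. By Holley's criterion [17], $\phi$ stochastically dominates $\nu$. A similar comparison for frustrated spin systems was made by Newman [18].

The critical point of $\phi$ on the hc lattice is given by $y^3-9y-9=0$, where $y=p/(1-p)$. Below it, the probability that the center of a ball of radius $R$ is joined to the boundary is at most $e^{-cR}$, even with wired boundary conditions [19]. Since $y=3t/(1-t)$, the critical point is $t=t_*$, which exceeds $1/2$. For $t\le t_1<t_*$, the cluster ${\cal C}_u$ of $u$ consequently satisfies
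$$\nu(|{\cal C}_u|\ge n)\le\phi(|{\cal C}_u|\ge n)\le D'e^{-c'n}\tag{16}$$
uniformly in $G$.

The step from radius to volume in (16) is the usual block argument [17]. Call a block of side $R$ bad if it is joined to distance $R$. Its conditional probability of being bad, given all bonds beyond distance $2R$, is $O(R^2e^{-cR})$. A large cluster of $n$ sites meets a connected set of at least ${\rm const}\cdot n/R^2$ bad blocks, a fixed fraction of which are well separated. For large $R$, counting such sets gives (16).

It remains to bound $c_H(u,v)$ when $u,v$ share no face. It vanishes unless $v\in{\cal C}_u$, and it depends only on that cluster. We may thus take $H$ connected, with $n$ sites. We claim that
$$|c_H(u,v)|\le3\cdot6^{3\sqrt n}.\tag{17}$$

The graph $H$ has at most $n/2$ vertical bonds. Among $\lceil\sqrt n\rceil$ consecutive horizontal rows of hexagons starting at $u$, one contains at most $\sqrt n/2$ of them. We can reach that row by crossing fewer than $\sqrt n$ bonds, and then follow it to infinity. Do the same from $v$, and delete the $k\le3\sqrt n$ bonds of $H$ that were crossed. In the remaining graph $H'$, mark $u$, $v$ and the ends of the deleted bonds. These $\mu\le2k+2$ sites all lie on the outer face.

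Let $\psi$ be the function of the marked spins obtained by averaging $\prod_{ij\in H'}(2-3\delta_{\sigma_i\sigma_j})$ over the other spins. Take $H'$ and its mirror image, and join each marked site to its image by a path of two bonds. The resulting graph is plane and bipartite. (Doubling is used in a related way in [20].) Averaging over the middle spin of such a path gives $3\delta_{\sigma\sigma'}$, so $z$ of the doubled graph is the uniform average $\overline{\psi^2}$. Deleting one bond from each path and using (15) gives $\overline{\psi^2}\le3^{\mu}z(H')^2$.

Each of the $k$ deleted bonds has weight at most 2 in modulus, and $|3\delta_{\sigma_u\sigma_v}-1|/2\le1$. By the Cauchy–Schwarz inequality and (15),
$$z(H)\,|c_H(u,v)|\le2^k3^{\mu/2}z(H')\le3\cdot6^kz(H),$$
which is (17). Combining (14), (16) and (17),
$$|C_G(u,v)|\le3D'\sum_{n>d(u,v)}6^{3\sqrt n}e^{-c'n}.$$
This proves Theorem 2(a) and completes Theorem 1.

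A finite correlation length still allows a first-order transition, a possibility examined numerically in [4]. To exclude it, fix a bond $e$. Couple the two measures obtained by conditioning $\nu$ on the state of $e$ below the measure $\phi(\cdot\,|\,e\text{ present})$. Do so by revealing, one at a time, the bonds that touch the cluster of $e$ in the dominating configuration. Holley's criterion preserves the order at each step.

When this exploration stops, all bonds leaving the explored cluster are absent in all three configurations. Since $z$ factorizes, the two $\nu$-configurations can be taken equal outside it. The covariance of $|H|$ with the indicator of $e$ is therefore at most three times the mean size of a $\phi$-cluster. By (16), ${\rm Var}_\nu|H|\le{\rm const}\cdot|E|$ for $t\le t_1$.

This variance is the second derivative of $\ln\big((1-t)^{-|E|}Z_G\big)$ with respect to $\ln\big(t/(1-t)\big)$. The limit of $|V|^{-1}\ln Z_G$ over boxes exists, since monotonicity makes $\ln Z_G$ superadditive and (15) bounds it by $|E|\ln3$. The uniform bound on second derivatives makes this limit continuously differentiable for $0<t<t_*$. This proves Theorem 2(b).

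Finally we bound the $q=3$ ground state entropy by the trace method of Calkin and Wilf [21]. Draw the hc lattice as a brick wall with horizontal rows. For a strip with an even number $M$ of rows, let $B$ be the compatibility matrix between proper colorings of an even column and of the next odd column. Rectangles with an even number $n$ of columns tile the lattice, and deleting bonds only adds colorings. Hence $W^{Mn}\le3^M\|B\|^{n-1}$, and so $W^M\le\|B\|$. The cylinder with ten columns has
$${\rm tr}\,(BB^T)^5\ge\|B\|^{10}\ge W^{10M}\tag{18}$$
proper colorings.

We now count these colorings row by row. Let $\sigma_1,\ldots,\sigma_5$ be the colors of the sites of a row that have downward bonds. Summing over the other five sites gives the transfer matrix
$${\cal T}(\sigma,\sigma')=\prod_{i=1}^5\big(3-|\{\sigma_i,\sigma_{i+1},\sigma_i'\}|\big),\qquad\sigma_6=\sigma_1 .$$
By (18), $W^{10}$ is at most its spectral radius.

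Up to rotations, reflections and color permutations there are nine patterns:
$$11111,\ 11112,\ 11122,\ 11212,\ 11123,\ 11213,\ 11223,\ 12213,\ 12123 .$$
Fixing $\sigma$ in one class and summing over $\sigma'$ in another gives, in this order,
$$\widehat{\cal T}=\begin{pmatrix}
34&190&130&130&120&120&100&100&100\\
9&51&41&33&28&28&26&22&18\\
6&46&42&38&28&28&20&24&24\\
3&17&15&15&4&4&2&2&2\\
0&12&16&16&16&16&22&16&14\\
2&10&10&2&8&8&12&8&4\\
0&10&22&10&22&10&24&16&14\\
1&7&9&5&8&8&10&10&6\\
0&4&4&4&4&4&6&4&2
\end{pmatrix}.$$
As a check, a pattern with $j$ equal adjacent pairs must have row sum $2^{5+j}$. For
$$g=(10000,\,2688,\,2441,\,828,\,863,\,622,\,910,\,509,\,233)^T$$
one finds
$$\widehat{\cal T}g=(1619090,\,435125,\,395222,\,133975,\,139746,\,100750,\,147314,\,82393,\,37730)^T .$$
Each entry is smaller than the corresponding entry of $162g$. Since $g$ defines a positive function of $\sigma$, the spectral radius of ${\cal T}$ is below 162. As $(5/3)^{10}>165$, Theorem 3 follows. With the lower bound of [7],
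$$0.5058<S_0<0.5088 .\tag{19}$$
The upper bound of [7] was $0.5493\ldots$. The interval (19) is wider than the statistical error in [5], but it is rigorous, and it excludes $W=5/3$.

In summary, among the Beraha numbers $B_r$ with $r\ge5$ and the real values $q\ge4$, boundary correlations of the hc Potts AF decay exponentially, uniformly in $T\ge0$, if and only if $q>(3+\sqrt5)/2$. For $q=3$, the range of $a$ in which all spin correlations decay exponentially continues through $T=0$ and ends between $a_{c2}=-0.1847\ldots$ and $a_*=-0.0418\ldots$, and the ground state entropy obeys (19). Our arguments do not cover values of $q$ between consecutive Beraha numbers, general pairs of sites at non-integral $q$, or the interval $a_{c2}<a\le a_*$ at $q=3$.
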